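\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Highly Excited Baryons in the $1/N_c$ Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the dependence of the baryon mass operator on the excitation energy when $N_c$ is large and the orbital angular momentum $\ell$ is of order $N_c^2$. Strange baryons and multiplet mixing are included. The inputs are the $1/N_c$ counting rules and the effective theory of long flux tubes. All coefficients follow in closed form from ground state and meson constants, with no fit to excited baryons. The spin-spin coefficient vanishes as $\ell^{-1/4}$, much more slowly than the $1/(N+3)$ law proposed for the excitation band $N$. A sharp classical inequality identifies the leading Regge trajectory and bounds the spin-spin coefficient of the multiplets above it.
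\end{abstract}

\section{Introduction}

Baryon masses are out of reach of perturbative QCD, but they can be organized in powers of $1/N_c$, the inverse number of colors \cite{HOOFT,WITTEN}. For the ground state, spin-flavor symmetry reduces the mass to a few operators \cite{DJM}. An orbitally excited baryon is usually split into a symmetric core and an excited quark \cite{CCGL}, and the coefficients of its mass operator are fitted multiplet by multiplet \cite{GSS,MS1,MS2}.

Matagne and Stancu \cite{MS} collected such fits for the bands $N=1,2,4$ and inferred that the spin-dependent terms disappear at high energy. Their $[{\bf 70},\ell^+]$ analysis omitted strangeness and multiplet mixing, which were later studied within the $N=2$ band \cite{MS3,WS}. The trend was made quantitative by Semay \emph{et al.} \cite{SBMS} (see also the review \cite{RMP}). They found $c_1^2$ linear in $N$ for the spin-independent coefficient and proposed $c_2,c_4\propto1/(N+3)$ for the spin-orbit and spin-spin ones. That law comes from a potential model, with the spin matrix elements assumed constant and the normalizations fitted. Goity and Matagne \cite{GM} fitted $c_1$ to separate Regge trajectories for the ${\bf 56}$- and ${\bf 70}$-plets.

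A different approach models a high-spin baryon as a rotating string with massive ends \cite{CT,SW,SoW}. Selem and Wilczek \cite{SW} obtained in this way mass differences proportional to $\ell^{-1/4}$. They postulated a quark-diquark configuration, treated the end masses as parameters and dropped the spin-orbit force. Spin-orbit terms from Thomas precession at the end of a string are discussed in Refs.~\cite{THOMAS,CDHMZ}.

Here we show that for $\ell\sim N_c^2$ the string picture becomes a controlled expansion which determines the coefficients of the $1/N_c$ mass operator. The rotating solution and the Thomas frequency are known ingredients. To our knowledge, the new results are the matching to the ground state with its error estimates, the resulting coefficients and sum rules, and the inequality (\ref{bound}) for arbitrary string networks, with its consequences for the other multiplets.

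\section{Mass operator}

We write
\begin{equation}
M=\sum_i c_iO_i+\sum_i b_i\bar B_i ,
\end{equation}
with flavor singlets $O_i$ and operators $\bar B_i$ that vanish on non-strange states. For the ground state one has, to all orders in the strange quark mass \cite{DJM},
\begin{equation}\label{gs}
M_0=N_cc_1^0+b_1^0n_s+\frac{1}{N_c}\left(c_4^0S^2+b_2^0\,S\cdot S_s+b_3^0n_s^2\right)+\Ord(N_c^{-2}),
\end{equation}
where $n_s$ and $S_s$ are the number and the spin of the strange quarks. For excited states these two symbols refer to the core, whose total spin is $S_c$. The excited quark has spin $s$, and $n_q=1$ or $0$ according to whether it is strange or not.

Let $\sigma=\Ord(1)$ be the string tension. We take $N_c\to\infty$ at fixed
\begin{equation}
x=\frac{2\sigma\ell}{(N_cc_1^0)^2}>0,
\end{equation}
with quark spin, isospin and strangeness of order one. We make three standard assumptions.

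\begin{itemize}
\item[(A)] The lowest states of the core form the symmetric spin-flavor representation, and its other states lie higher by $\Ord(1)$. A connected interaction of $k$ bodies carries a factor $N_c^{1-k}$ \cite{WITTEN,DJM,CCGL}. A flux tube carries the color of one quark and counts as one body.
\item[(B)] A long tube obeys the Nambu--Goto action with local corrections, and its only massless fields are the transverse displacements \cite{AK}. We use the following result of this theory \cite{HS,CDHMZ}. At small angular velocity $\omega$, a light quark end adds $\beta_q\omega^{1/2}$ to the energy, where the constant $\beta_q$ depends on the flavor and the spin projection of the quark. The further corrections from the tube and this end, including the zero-point energy, are $\Ord(\omega)$.
\item[(C)] Resonances are treated as bound states, so that string breaking is neglected. The pion mass is fixed and nonzero.
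\end{itemize}

For $0<\theta<\pi/2$ define
\begin{equation}\label{fg}
f(\theta)=\frac1{\cos\theta}+\Big(\frac\pi2+\theta\Big)\frac{\sin\theta}{\cos^2\theta},\qquad
g(\theta)=\frac{\sin^2\theta}{\cos^4\theta}\Big(\frac\pi2+\theta+\sin\theta\cos\theta\Big).
\end{equation}
The function $g$ increases from $0$ to $\infty$, so the equations
\begin{equation}\label{theta}
g(\theta)=x,\qquad \omega=\frac{\sigma\cos^2\theta}{N_cc_1^0\sin\theta}
\end{equation}
fix $\theta$ and $\omega$. Our main result is Table~\ref{ops}, which gives the mass operator of the lowest multiplets of given $\ell$. The spin-spin operator of Ref.~\cite{MS} is $O_4+O_5$ in this basis. The rest of this section derives the table.

\begin{table}[ht]
\centering
\caption{Operators and coefficients on the leading trajectory. Relative corrections are $\Ord(N_c^{-1/2})$ for $c_2$ and $b_4$, and $\Ord(N_c^{-1})$ otherwise. A zero means a contribution to the mass of at most $\Ord(N_c^{-2})$. The constants $\beta$ are those of mesons, and $\bar\beta$ is their spin average.}
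\label{ops}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\hline
Operator & Coefficient & $x\gg1$\\
\hline
$O_1=N_c\,{\bf 1}$ & $c_1=c_1^0f(\theta)$ & $\ell^{1/2}$\\
$O_2=\ell\cdot s$ & $c_2=(\beta_\uparrow-\beta_\downarrow)\,\omega^{1/2}/\ell$ & $\ell^{-5/4}$\\
$O_3=\frac3{N_c}\ell^{(2)ij}g^{ia}G_c^{ja}$ & $c_3=0$ & \\
$O_4=\frac1{N_c}S_c^2$ & $c_4=c_4^0\cos\theta$ & $\ell^{-1/4}$\\
$O_5=\frac1{N_c}s\cdot S_c$ & $c_5=0$ & \\
$O_6=\frac1{N_c}\ell\cdot S_c$ & $c_6=-\sigma\cos\theta\,\tan(\theta/2)/(c_1^0\ell)$ & $\ell^{-5/4}$\\
\hline
$\bar B_1=n_s$ & $b_1=b_1^0\cos\theta$ & $\ell^{-1/4}$\\
$\bar B_2=\frac1{N_c}S_c\cdot S_s$ & $b_2=b_2^0\cos\theta$ & $\ell^{-1/4}$\\
$\bar B_3=\frac1{N_c}n_s^2$ & $b_3=b_3^0\cos\theta+(b_1^0)^2g(\theta)\sin\theta/[c_1^0g'(\theta)]$ & $\ell^{-1/4}$\\
$\bar B_4=n_q$ & $b_4=(\bar\beta_s-\bar\beta_u)\,\omega^{1/2}$ & $\ell^{-1/4}$\\
\hline
\end{tabular}
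\end{table}

\subsection{The orbital motion}

A state with $M\sim N_c$ and $\ell\sim N_c^2$ has a size of order $N_c$ and an action of order $N_c^2$, while the core keeps a size of order one. At leading order it is therefore a classical point mass with strings attached. Pulling a finite number of quarks out of the ground state leaves a core of mass $m=N_cc_1^0+\Ord(1)$. We must find which arrangement of strings is the lightest.

For a free string the classical bound is $M^2\ge2\pi\sigma\ell$ \cite{SCHERK}, whose resemblance to an isoperimetric inequality has been noted \cite{GIB}. Artru \cite{ARTRU} argued that baryons have the same asymptotic slope, and Martin \cite{MARTIN} found the quark-diquark configuration to be the lowest in potential models. The following bound covers all networks and all their motions.

\begin{theorem}
Let a spinless core of mass $m>0$ be attached to a finite connected network of classical Nambu--Goto strings of tensions at least $\sigma$, whose vertices may carry spinless particles. In the center-of-mass frame let $M$ be the energy, $\ell>0$ the angular momentum and $y\ge0$ the rapidity of the core at any instant. Put $g(\theta)=2\sigma\ell/m^2$, $\tanh y_*=\sin\theta$ and $\cM(\ell,m)=mf(\theta)$. Then
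\begin{equation}\label{bound}
M\ \ge\ \cM(\ell,m)+m\cos\theta\,\big[\cosh(y-y_*)-1\big].
\end{equation}
The value $M=\cM$ is reached by a single straight string of tension $\sigma$ with a massless free end, in rigid rotation, and by no other configuration.
\end{theorem}

\begin{proof}
\emph{Step 1: a curve in momentum space.} Take the $z$ axis along the angular momentum and write $a\wedge b=(a\times b)_z$. For a curve $A(u)$ let $\cA=\frac12\int A\wedge dA$. If its end-to-end vector is $P$, a translation by $d$ adds $\frac12d\wedge P$ to $\cA$.

At the given instant, cut any loops, so that the network is a tree rooted at the core. Consider a rooted tree with energy $E$, momentum $P$ and $z$ component of angular momentum $L$ about its root. We claim that there is a curve from $-P/2$ to $P/2$ with
\begin{equation}\label{curve}
\text{length}\le E,\qquad \cA\ge\sigma L/2 .
\end{equation}
For a single particle at the root, take the straight segment. A free end is the case $P=0$. Every tree is built from these by two operations.

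The first joins two trees at a common root. Translate their curves by $-P_2/2$ and $P_1/2$ and run through them in turn. The area is $\cA_1+\cA_2+\frac12P_1\wedge P_2$. One of the two orders makes the last term nonnegative, which gives (\ref{curve}).

The second adds a string $X(u)$ from a new root $X(0)=0$ to the root $X(1)=r$ of a tree of momentum $P_1$. The momentum density $k(u)$ of the string obeys $k\cdot X'=0$. Its energy density is thus at least $(k^2+\sigma^2X'^2)^{1/2}=|\sigma X'\pm k|$. Introduce the left- and right-moving combinations
\begin{equation}
A_\pm=\tfrac12(\sigma X\pm\Pi),\qquad \Pi(u)=P_1+\int_u^1k\,du' .
\end{equation}
Follow $A_-$ from $u=0$ to $1$, then the old curve translated by $\sigma r/2$, then $A_+$ from $u=1$ to $0$. This path joins $-P/2$ to $P/2$. Since $A_\pm'=\frac12(\sigma X'\mp k)$, the added length is at most the added energy. The added area is
\begin{equation}
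\frac\sigma4\,r\wedge P_1+\frac\sigma4\int_0^1(X\wedge k+X'\wedge\Pi)\,du
=\frac\sigma2\Big(r\wedge P_1+\int_0^1X\wedge k\,du\Big),
\end{equation}
after an integration by parts. The bracket is the change in $L$, so (\ref{curve}) holds again.

\emph{Step 2: the isoperimetric inequality.} The total momentum vanishes, so we may place the origin at the core. The network then has $L=\ell$ and $|P|=p=m\sinh y$. Project its curve on the plane $z=0$. The area is unchanged, the length does not increase, and the chord has length $p_\perp\le p$.

For any $p\ge0$, consider the circular segment of chord $p$ and area $\sigma\ell/2$. Its radius $\rho$, half-angle $\phi\in(0,\pi]$ and arc length $\mathcal E$ satisfy
\begin{equation}\label{seg}
p=2\rho\sin\phi,\qquad \frac{\sigma\ell}2=\rho^2(\phi-\sin\phi\cos\phi),\qquad \mathcal E(\ell,p)=2\rho\phi .
\end{equation}
Take the positively oriented segment on the chord $p_\perp$, and close the projected curve with the complementary arc of its circle. The closed curve has signed area at least $\pi\rho^2$. Every closed plane curve, simple or not, obeys $(\text{length})^2\ge4\pi\cA$, with equality only for a circle described once \cite{OSS}. The closed curve thus has length at least $2\pi\rho$, and so
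\begin{equation}\label{dido}
E\ge\mathcal E(\ell,p_\perp).
\end{equation}

\emph{Step 3: convexity.} Differentiating (\ref{seg}) gives
\begin{equation}\label{dE}
d\mathcal E=\frac{\sigma}{2\rho}\,d\ell+\cos\phi\,dp .
\end{equation}
The ratio $2\sigma\ell/p^2=(\phi-\sin\phi\cos\phi)/\sin^2\phi$ has derivative $2(\sin\phi-\phi\cos\phi)/\sin^3\phi>0$. Hence $\phi$ decreases with $p$, and $\mathcal E$ is convex in $p$.

At $p_*=m\tan\theta$ the solution of (\ref{seg}) is $\phi=\pi/2+\theta$ and $\rho=m\sin\theta/(2\cos^2\theta)$, by the definition of $g$. There $\mathcal E=\cM-m/\cos\theta$ and $\partial\mathcal E/\partial p=-\sin\theta$. Bounding $\mathcal E$ by its tangent and using $p_\perp\le p$, we find
\begin{equation}
M=m\cosh y+E\ \ge\ m\cosh y+\cM-\frac m{\cos\theta}-(p-p_*)\sin\theta .
\end{equation}
This is (\ref{bound}), because $\cosh y-\sin\theta\sinh y=\cos\theta\cosh(y-y_*)$.

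\emph{Step 4: equality.} If $M=\cM$, all the above inequalities are saturated. The curve is then a plane circular arc with $\phi=\pi/2+\theta<\pi$, and every tension is $\sigma$. No particle of the network has nonzero energy, since it would contribute a straight segment. There is no branching, since consecutive chords of the arc have $P_1\wedge P_2>0$.

A single string remains. The curves $A_\pm$ have equal speeds and meet at $u=1$, so in suitable axes
\[
A_\pm=\rho\,[(\cos\psi-\cos\phi)\,e_1\pm\sin\psi\,e_2],
\]
with $\psi$ decreasing from $\phi$ to $0$. Then $X=(2\rho/\sigma)(\cos\psi-\cos\phi)\,e_1$ is monotonic, so no loop was cut. The velocity, which is $k$ divided by the energy density, equals $\cos\psi\,e_2$. This is a rigid rotation with $\omega=\sigma/2\rho$, in which the core has speed $\sin\theta$. It is the known solution \cite{CT,SW}, and its energy is $\cM$.
\end{proof}

The separation into a core and one excited quark is thus selected by the dynamics on the leading trajectory. Since $\cM$ is the minimum over $p$ of $(m^2+p^2)^{1/2}+\mathcal E(\ell,p)$, Eq.~(\ref{dE}) also gives
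\begin{equation}\label{first}
d\cM=\omega\,d\ell+\cos\theta\,dm .
\end{equation}

\subsection{The core}

We work in the non-rotating (Fermi--Walker) rest frame of the core, where the tube leaves in a direction $\hat n$. At fixed $\hat n$, assumption (A) gives
\begin{equation}\label{Hc}
H_c=N_c\sum_kN_c^{-k}Q_k+\sum_kN_c^{-k}Q_k'(\hat n),
\end{equation}
where $Q_k$ and $Q'_k$ are $k$-quark operators with coefficients of order one. The first sum contains the interactions that do not involve the tube. They are those of the ground state, since the quarks are antisymmetric in color in both cases. The analogous matching for baryons with one heavy quark is due to Jenkins \cite{JEN}.

The generators $G_c^{ia}$ are of order $N_c$, so the second sum might seem to produce large spin-dependent terms. A short form of the operator reduction of Ref.~\cite{DJM} shows that it does not. Each operator commutes with isospin and strangeness. By Schur--Weyl duality, its flavor part is then a combination of permutations and projectors $P_s$ on strange quarks. On a symmetric state, a flavor permutation equals the inverse spin permutation. Each quark is therefore acted on only by $1$, $s^i$, $P_s$ or $s^iP_s$, which span an algebra. Summing over quarks, we conclude that $N_c^{-k}Q_k$ and $N_c^{-k}Q'_k$ are polynomials in
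\begin{equation}\label{gen}
S_c/N_c,\qquad S_s/N_c,\qquad n_s/N_c
\end{equation}
and $1/N_c$. All of these are $\Ord(1/N_c)$.

In the second sum of (\ref{Hc}), parity forbids $\hat n\cdot S_c$ and $\hat n\cdot S_s$. Up to $\Ord(N_c^{-2})$, only a constant and a multiple of $n_s/N_c$ remain. In the first sum, removing one quark changes each coefficient of (\ref{gs}) by a relative amount $\Ord(1/N_c)$. The mass of the core in a spin-flavor state $\alpha$ is therefore
\begin{equation}\label{core}
m_\alpha=m+b\,n_s+\frac1{N_c}\left(c_4^0S_c^2+b_2^0\,S_c\cdot S_s+b_3^0n_s^2\right)+\Ord(N_c^{-2}),
\end{equation}
with $m=N_cc_1^0+\Ord(1)$ and $b=b_1^0+\Ord(1/N_c)$.

The motion does not spoil this result. The proper acceleration $a=\sigma/m$, the rate of turning of $\hat n$ and the extrinsic curvature of the worldsheet at the core are all $\Ord(1/N_c)$. They are small compared with the gap in (A), so we can expand in them. In the second sum, a term with one of them and one factor (\ref{gen}) is $\Ord(N_c^{-2})$. The first sum can depend only on the acceleration, and by parity at least quadratically. This gives a state-independent term of order $N_ca^2\sim1/N_c$, and state-dependent terms of order $N_c^{-2}$.

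\subsection{The spin and flavor dependent terms}

One kinematic effect of the core spin remains. A spin $S_c^z$ normal to the velocity carries angular momentum $\gamma S_c^z$ about the worldline of the core, where $\gamma=\cosh y$. This follows by boosting the spin tensor. We define $\ell$ by $J=\ell+S_c^z+s^z$, so the string and the motion of the core carry $\ell-(\gamma-1)S_c^z$. By (\ref{dE}), the minimum of the energy shifts at first order by
\begin{equation}\label{thomas}
-\Big(\frac1{\cos\theta}-1\Big)\omega\,S_c^z=-\frac\sigma m\cos\theta\,\tan\frac\theta2\;S_c^z ,
\end{equation}
in agreement with the Thomas frequency. The shift is linear in the spin, so rotational invariance fixes its form for any orientation: $S_c^z\to\ell\cdot S_c/\ell$.

Near the light end, the rotating string depends only on $\omega$. The constants $\beta_q$ of (B) are therefore those of mesons. The relative quantum fluctuations of the motion are of order $\ell^{-1/2}\sim1/N_c$. The terms containing the core spin are themselves $\Ord(1/N_c)$, so evaluating them on the classical motion causes an error $\Ord(N_c^{-2})$. Altogether,
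\begin{equation}\label{mass}
M=\cM(\ell,m_\alpha)+\beta_q\,\omega^{1/2}-\frac{\sigma}{m\ell}\cos\theta\,\tan\frac\theta2\;\ell\cdot S_c+U_q+R .
\end{equation}
Here $U_q=\Ord(1/N_c)$ does not depend on the state of the core, and we do not compute it. The remainder $R$ is $\Ord(N_c^{-2})$, except for a term of order $n_sN_c^{-3/2}$ that does not involve the core spin. That term comes from the dependence of $\omega^{1/2}$ on $m_\alpha$.

Apart from exponentially small massive exchanges, the two ends communicate only through the displacement of the tube. It carries no flavor, so $O_3$ is absent. The light end perturbs the motion by a relative amount of at most $\Ord(1/N_c)$, so any term containing both spins, such as $c_5O_5$, is $\Ord(N_c^{-2})$.

Finally we insert (\ref{core}) in (\ref{mass}) and expand about $m$. From (\ref{first}) and $g'\,\partial\theta/\partial m=-2g/m$,
\begin{equation}
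\frac{\partial\cM}{\partial m}=\cos\theta,\qquad
\frac{\partial^2\cM}{\partial m^2}=\frac{2g\sin\theta}{m\,g'} .
\end{equation}
The first derivative multiplies every splitting of the core by its time dilation factor. The second contributes at order $1/N_c$ only through $(b\,n_s)^2$, which gives the second term of $b_3$. Replacing $m$ by $N_cc_1^0$ costs a relative error $\Ord(1/N_c)$ and yields Table~\ref{ops}.

\subsection{Multiplet mixing}

Equation (\ref{mass}) acts on the full product of core and quark states. This space contains both $[N_c]$ and $[N_c-1,1]$, the analogues of the ${\bf 56}$ and the ${\bf 70}$. The two multiplets therefore share the same $c_1$, and the two trajectories of Ref.~\cite{GM} must merge in the present limit.

The mass operator conserves $S_c$ and mixes these multiplets at order one. By the known recoupling coefficients \cite{CCGL,MS2}, the non-strange state with $S=I$ and $S_c=I-\frac12$ belongs to $[N_c]$ with probability
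\begin{equation}
w=\frac{I\,(N_c+2I+2)}{N_c\,(2I+1)} .
\end{equation}
For $S_c=I+\frac12$ the probability is $1-w$. In particular, the nucleons with $S_c=0$ are mass eigenstates with $w=(N_c+3)/4N_c$, an equal mixture at $N_c=3$.

\section{The coefficients as functions of the excitation energy}

Eliminating $\theta$ between $c_1$ and $c_4$ gives a relation with no parameter, not even the string tension:
\begin{equation}\label{law}
\frac{c_1}{c_1^0}=\frac1z+\frac{\sqrt{1-z^2}}{z^2}\,(\pi-\arcsin z),\qquad
z=\frac{c_4}{c_4^0}=\frac{b_1}{b_1^0}=\frac{b_2}{b_2^0}.
\end{equation}
This replaces the straight-line extrapolation of Refs.~\cite{MS2,MS}. Its two limits are
\begin{equation}
z\simeq1-\frac2{\pi^2}\Big(\frac{c_1}{c_1^0}-1\Big)^2\quad(x\ll1),\qquad
z\simeq\Big(\frac{\pi c_1^0}{c_1}\Big)^{1/2}\simeq\Big(\frac\pi x\Big)^{1/4}\quad(x\gg1).
\end{equation}
The first joins on to the counting rule that $c_4$ is common to the low multiplets up to $1/N_c$ corrections \cite{GM}. The second confirms that the spin-spin term vanishes, with the exponent of the model of Ref.~\cite{SW} and a normalization now fixed by the $N$ and $\Delta$ masses. The decrease is slow: $c_4$ is halved only at $c_1/c_1^0=2+5\pi/\sqrt3\simeq11$.

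The scaling $\cM(\lambda^2\ell,\lambda m)=\lambda\cM(\ell,m)$, together with (\ref{first}) and (\ref{thomas}), gives the sum rules
\begin{equation}
\frac{c_4}{c_4^0}=\frac1{c_1^0}\Big(c_1-2\ell\,\frac{dc_1}{d\ell}\Big),\qquad
\ell\,c_6=-N_c^2\,\frac{dc_1}{d\ell}\Big(\frac{c_4^0}{c_4}-1\Big).
\end{equation}
The shape of the Regge trajectory thus determines both spin couplings of the core. As $x\to\infty$, the ratio $\ell c_6/c_4$ tends to $-\sigma/(c_1^0c_4^0)$. The spin-orbit splitting of the core is inverted and stays comparable to the spin-spin one.

The theorem also constrains multiplets above the leading trajectory, provided their tubes are long and smooth so that (\ref{core}) applies. A small change $\delta m$ of the core mass changes the Hamiltonian by $\delta m/\cosh y$. At leading order in $1/N_c$ we then have $c_4/c_4^0=\langle1/\cosh y\rangle$, averaged over the orbital state. For a multiplet of mass $M=N_cc_1$, Eq.~(\ref{bound}) gives $|y-y_*|\le\eta$ at all times, where $\cosh\eta=1+(M-\cM)/(m\cos\theta)$. Since $|d\ln\cosh y/dy|\le1$,
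\begin{equation}\label{daughter}
e^{-\eta}\cos\theta\ \le\ \frac{c_4}{c_4^0}\ \le\ e^{\eta}\cos\theta .
\end{equation}
Hence $c_4=c_4^0\cos\theta$ holds on all such daughter trajectories with $M-\cM=o(N_c)$.

Moreover, the energy of the network is at least its momentum, so $M\ge me^y$. Whatever the value of $\ell$, this gives
\begin{equation}\label{floor}
\frac{c_4}{c_4^0}\ \ge\ \frac{2c_1c_1^0}{c_1^2+(c_1^0)^2}.
\end{equation}
If $c_1^2$ grows linearly with $N$, then $c_4$ cannot fall faster than $N^{-1/2}$. The law $c_4\propto1/(N+3)$ is therefore excluded as an asymptotic law for all these multiplets at large $N_c$.

Table~\ref{data} compares (\ref{law}) with the fits for $N=2$ and $4$. These states have $N_c=3$ and $\ell\le4$, far from our limit, so the comparison is only indicative. The fits use $O_4+O_5$ for the ${\bf 70}$-plet and $S^2/N_c$ for the ${\bf 56}$-plets, where $\langle S_c^2\rangle=(1-2/N_c)S^2+3/4$. They also neglect mixing. Reading the nucleons of the ${\bf 56}$-plets as $S_c=0$ states would multiply their fitted $c_4$ by $3/2$. Within these uncertainties, the data do not distinguish (\ref{law}) from the law of Ref.~\cite{SBMS}.

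\begin{table}[ht]
\centering
\caption{Fitted coefficients (MeV), the value of $c_4$ that Eq.~(\ref{law}) gives from the fitted $c_1$, and the central value of the fitted law of Ref.~\cite{SBMS}.}
\label{data}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}
\hline
Multiplet & $c_1$, fit & $c_4$, fit & $c_4$, Eq.~(\ref{law}) & $1062/(N+3)$\\
\hline
$[{\bf 56},0^+]$ \cite{SBMS} & 289 & 292 & input & 354\\
$[{\bf 56},2^+]$ \cite{GSS} & $541\pm4$ & $241\pm14$ & 272 & 212\\
$[{\bf 70},\ell^+]$ \cite{MS2} & $555\pm11$ & $261\pm47$ & 271 & 212\\
$[{\bf 56},4^+]$ \cite{MS1} & $736\pm30$ & $135\pm90$ & 253 & 152\\
\hline
\end{tabular}
\end{table}

With $\sigma=0.18$ GeV$^2$, Table~\ref{ops} gives $c_1\simeq700$ MeV for $\ell=2$ and $890$ MeV for $\ell=4$. These exceed the fitted values by 20--30\%, the size of a $1/N_c$ correction. Their difference agrees with the fitted $195\pm30$ MeV.

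\section{Conclusions}

For $\ell\sim N_c^2$, the coefficients of the mass operator on the leading trajectory are fixed by the ground state baryons and the mesons, with strangeness and multiplet mixing included. The spin-dependent terms vanish at high energy, as Ref.~\cite{MS} suggested, but their contributions to the mass fall only as $\ell^{-1/4}$.

The inequality (\ref{bound}) is a theorem of classical string dynamics. The mass formula is an effective theory result, which rests on assumptions (A)--(C) and is not proved from the QCD Lagrangian. We have not computed the widths or the $1/N_c$ corrections to the coefficients, and the latter may be sizable at $N_c=3$. A real test needs resonances of higher spin or lattice spectra at larger $N_c$.

\end{document}
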